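# Which homomorphisms on the Johnson filtration extend to crossed homomorphisms?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day extended the Johnson and Morita homomorphisms to crossed homomorphisms with values in finitely generated abelian groups. We show that the original target can always be made a direct summand of the new one. We then treat all equivariant homomorphisms from a term of the Johnson filtration to a lattice. For $\mathrm{Aut}(F_n)$, they all extend if and only if $n\neq3$. For mapping class groups of genus at least 3, each extends after subtracting a unique multiple of the core of the Casson invariant.

## 1. Introduction

Let $F$ be free of rank $n\ge2$, let $H=H_1(F;\mathbb Z)$, and let $\gamma_j$ denote the lower central series, with $\gamma_1F=F$. Let $G$ be either $\mathrm{Aut}(F_n)$ or the mapping class group $\mathrm{Mod}_{g,1}\subset\mathrm{Aut}(F_{2g})$. Put
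$$J_k=\ker\big(G\to\mathrm{Aut}(F/\gamma_{k+1}F)\big),\qquad T=J_1 .$$
(Day's index is larger by one.) Then $\gamma_kT\subset J_k$. We write $\sqrt{\gamma_kT}$ for the group of elements of $T$ having a positive power in $\gamma_kT$.

A *module* is a $G$-module that is finitely generated as an abelian group. A *lattice* is a torsion-free module.

**Definition.** A $G$-equivariant homomorphism $\varphi:J_k\to A$ to a module *extends* if there are a module $B\supset A$ and a crossed homomorphism $f:G\to B$ with $f|_{J_k}=\varphi$. It extends *without denominators* if, in addition, $B/A$ is torsion-free. In that case $A$ is a direct summand of the abelian group $B$, and $B$ is a lattice if $A$ is.

### Previous results

Day [Da] proved that the Johnson homomorphisms $J_k\to \mathrm{Hom}(H,\gamma_{k+1}F/\gamma_{k+2}F)$ extend. He proved the same for the Morita homomorphisms $J_k\to H_3(F/\gamma_{k+1}F)$ of $\mathrm{Mod}_{g,1}$. This followed work of Morita [Mo2], Hain [Ha2], Kawazumi [Ka] and others. Massuyeau [Ma] then constructed canonical finite-rank extensions on the Ptolemy groupoid. To my knowledge these are the best previous extension theorems.

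They concern two particular families of homomorphisms, and their modules come from bounding the denominators in rational formulas. For the first Morita homomorphism the module lies in $\Lambda^3H\otimes\mathbb Q$, where a denominator is unavoidable for $g\ge3$ [Mo2]. Kawazumi has an integral crossed homomorphism for $k=1$. Massuyeau's "tautological" extension has no denominators for any $k$, but its target has infinite rank.

### New results

**Theorem 1.** Let $n\ge2$ or $g\ge1$. Let $\varphi:J_k\to A$ be an equivariant homomorphism to a module, possibly with torsion.

(a) If $\varphi$ extends, then it extends without denominators.

(b) If $\varphi$ vanishes on some $J_m$, then it extends.

The Johnson homomorphism has kernel $J_{k+1}$, and the Morita homomorphism has kernel $J_{2k}$ [He]. So both extend without denominators to lattices. This strengthens Day's theorem.

The main result drops the vanishing hypothesis. Let $d:J_2\to\mathbb Z$ be Morita's core of the Casson invariant, recalled in §4.

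**Theorem 2.** Let $\varphi:J_k\to A$ be any equivariant homomorphism to a lattice.

(a) If $G=\mathrm{Aut}(F_n)$ and $n\ne3$, then $\varphi$ extends without denominators.

(b) If $G=\mathrm{Mod}_{g,1}$, $g\ge3$ and $k\ge2$, there is a unique $a\in(A\otimes\mathbb Q)^G$ such that $\varphi-d\cdot a:J_k\to A+\mathbb Za$ extends. It then extends without denominators. In particular, $\varphi$ extends whenever $A^G=0$, and $d|_{J_k}$ never extends.

(c) Rank 3 is a true exception. If $G=\mathrm{Aut}(F_3)$, then $J_3/\sqrt{\gamma_5T}$ is a lattice, and the natural map $J_k\to J_3/\sqrt{\gamma_5T}$ does not extend for any $k\ge3$.

For $g\ge3$ and $k=1$, every $\varphi$ as in Theorem 2 vanishes on $J_2$ by [Jo], so it extends by Theorem 1.

**Corollary 3.** Let $G=\mathrm{Aut}(F_n)$.

(i) If $n$ is large compared with $k$, the whole torsion-free abelianization $J_k\to H_1(J_k)/\mathrm{torsion}$ extends without denominators.

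(ii) The group $G/\sqrt{\gamma_cT}$ embeds in some $\mathrm{GL}_r(\mathbb Z)$ if and only if $n\neq3$ or $c\le4$.

The lifting argument in §3 and its central element come from Hain's comparison of unipotent and relative completions [Ha1, Ha2]. Nowak [No] recently used that element to show that the quotients of closed mapping class groups by $\gamma_c$ of the Torelli group are not residually finite for $g,c\ge3$. The rank 3 obstruction in §5 appears to be new. Its proof uses the ranks in Bartholdi's published computer calculation [Ba]; the remaining computations are done by hand. I do not claim Theorem 2 for targets with torsion or for genus at most 2.

## 2. Extensions and integral representations

Write $N=J_k$. Let $\rho_m$ be the action of $G$ on $\mathbb ZF/I^{m+1}$, where $I$ is the augmentation ideal. By Magnus's theorem, $\rho_m$ is a representation on a lattice with kernel $J_m$, and $\rho_m(T)$ is unipotent.

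**Normalization.** Suppose $f:G\to B$ extends $\varphi$. For $\nu\in N$ and $g\in G$,
$$\varphi(\nu)+\nu f(g)=f(\nu g)=f(g\cdot g^{-1}\nu g)=f(g)+\varphi(\nu).$$
So $N$ acts trivially on the span of $f(G)$, which is a submodule containing $\varphi(N)$.

Conversely, an extension $B$ of $\varphi:N\to\varphi(N)$ can be pushed out along $\varphi(N)\subset A$. This gives an extension $B'$ of $\varphi:N\to A$ with $B'/A=B/\varphi(N)$. We may therefore assume that $\varphi$ is onto and that $N$ acts trivially on $A$ and $B$.

### Proof of Theorem 1(a)

Let $C=B/A$, and let $\bar f:G\to C$ be induced by $f$. Make $C^+=C\oplus\mathbb Z$ a $G/N$-module by
$$g(c,t)=(gc+t\bar f(g),\,t).$$

Choose $m\geq 1$ killing the torsion of $C^+$. Let $S=C^+/mC^+$, and let $\mathbb Z[S]\to S$ be the natural map from the permutation module on the finite set $S$. The fibre product $\Lambda=C^+\times_S\mathbb Z[S]$ surjects onto $C^+$. It is a lattice: a torsion element has the form $(mc,0)$ with $c$ torsion, and so is zero.

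Let $\Lambda_0\subset\Lambda$ be the preimage of $C$, and let $v\in\Lambda$ lift $(0,1)$. Then $f'(g)=gv-v$ is a crossed homomorphism to $\Lambda_0$ that lifts $\bar f$ and vanishes on $N$. Hence
$$(f,f'):G\to B'=B\times_C\Lambda_0$$
extends $\varphi$, and $B'/A\cong\Lambda_0$ is torsion-free. ∎

**Lemma 4.** Suppose there is $\rho:G\to\mathrm{GL}_r(\mathbb Z)$ with $\rho(N)$ unipotent and $N\cap\ker\rho\subset\ker\varphi$. Then $\varphi$ extends. Conversely, if $A$ is a lattice and $\varphi$ extends, there is such a $\rho$ with $N\cap\ker\rho=\ker\varphi$.

*Proof.* For the converse, normalize $B$ and divide it by its torsion. Then let $G$ act on $B\oplus\mathbb Z$ by $g(b,t)=(gb+tf(g),t)$.

For the first assertion, assume $\varphi$ is onto. Let $G$ act on functions $\Phi:G\to A$ by $(g\Phi)(x)=g\,\Phi(g^{-1}x)$. The constant functions form a copy of $A$. Suppose that
$$\Phi(\nu x)=\varphi(\nu)+\Phi(x)\qquad(\nu\in N,\ x\in G),\tag{1}$$
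and that the functions $g\Phi$ span a finitely generated group. Then $f(g)=\Phi-g\Phi$ extends $\varphi$.

If $m$ kills the torsion of $A$, then $A$ embeds in $(A/\mathrm{torsion})\times A/mA$. So it suffices to treat lattices and finite modules separately.

*Case 1: $A$ is a lattice.* Let $\mathbf N\lhd\mathbf G$ be the Zariski closures over $\mathbb Q$ of $\rho(N)$ and $\rho(G)$. The group $\mathbf N(\mathbb Q)$ is the Malcev completion of $\rho(N)$, so $\varphi$ defines a morphism from $\mathbf N$ to the vector group $A\otimes\mathbb Q$.

Push the torsor $\mathbf G\to\mathbf N\backslash\mathbf G$ forward along this morphism. The result is a torsor under a vector group over an affine variety, so it is trivial. A trivialization is a regular map $\Phi:\mathbf G\to A\otimes\mathbb Q$ satisfying (1).

Since $\det\rho=\pm1$, the function $\Phi$ is a polynomial in the matrix entries, of some degree $\le D$ and with coefficients in some $\frac1qA$. The same holds for every $g\Phi$, with the same $D$ and $q$. So $\varphi:N\to\frac1qA$ extends, and therefore so does $\varphi:N\to A$.

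*Case 2: $A$ is finite.* Unipotent groups of integer matrices have the congruence subgroup property [Se]. So $\varphi$ factors through the image of $N$ in $\bar G=\rho(G)\bmod q$, for some $q$. Choosing coset representatives gives a function $\Phi:\bar G\to A$ satisfying (1). All $g\Phi$ lie in the finite group of functions $\bar G\to A$. ∎

Theorem 1(b) follows by taking $\rho=\rho_m$.

## 3. Linearizing nilpotent quotients

From now on $n\ge2$ or $g\ge3$. Let $\Gamma=G/T$, which is $\mathrm{GL}_n(\mathbb Z)$ or $\mathrm{Sp}_{2g}(\mathbb Z)$. We use three known facts.

**(F1)** The group $T$ is finitely generated. The first Johnson homomorphism identifies $H_1(T;\mathbb Q)$ with $\mathrm{Hom}(H,\Lambda^2H)\otimes\mathbb Q$, respectively $\Lambda^3H\otimes\mathbb Q$ (Magnus, Cohen–Pakianathan, Farb, [Ka], [Jo]). These representations have no trivial constituent, so their coinvariants under any finite-index subgroup of $\Gamma$ vanish.

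**(F2)** Let $n\ge3$ or $g\ge3$. A finite-dimensional $\mathbb Q$-representation of a finite-index subgroup of $\Gamma$ agrees, on a smaller finite-index subgroup, with an algebraic representation of $\mathrm{SL}_n$ or $\mathrm{Sp}_{2g}$ [BMS, §16].

**(F3)** Let $V$ be an algebraic representation.

- If $\Gamma'$ has finite index in $\mathrm{SL}_n(\mathbb Z)$ and $n\ge4$, then $H^2(\Gamma';V)=0$.
- If $\Gamma'$ has finite index in $\mathrm{Sp}_{2g}(\mathbb Z)$ and $g\ge3$, then $H^1(\Gamma';V)=0$, and cup product with $e$ is an isomorphism $V^{\Gamma'}\to H^2(\Gamma';V)$.

Here $e\in H^2(\mathrm{Sp}_{2g}(\mathbb Z);\mathbb Z)$ is the class of Meyer's signature cocycle, which has infinite order [Me]. Fact (F3) is Borel's theorem in the ranges of [LS] and [Ts]; see also [MPPR, §4].

**Lemma 5.** Suppose $\rho:G\to\mathrm{GL}_r(\mathbb Z)$ kills some $\gamma_cT$. Let $G'$ be the kernel of $\rho\bmod3$. Then $\rho(T\cap G')$ is unipotent.

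*Proof.* Let $T_0\subset T$ be the preimage of the identity component of the Zariski closure of $\rho(T)$. It has finite index in $T$, is normal in $G$, and contains $\gamma_cT$. By Lie–Kolchin, $\rho(T_0)$ is triangularizable over $\mathbb C$.

The group $G$ permutes the finitely many diagonal characters of $T_0$. So these characters factor through $H_1(T_0/\gamma_cT)_{G_0}$ for some finite-index subgroup $G_0\subset G$. A finite-index subgroup of a finitely generated nilpotent group has the same rational first homology as the whole group. Hence these coinvariants are finite, by (F1).

It follows that every eigenvalue $\lambda$ of $\rho(t)$, $t\in T$, is a root of unity. If $t\in G'$, then $(\lambda-1)/3$ is an algebraic integer whose conjugates all have modulus less than 1. So $\lambda=1$. ∎

Call $(M,T')$ an *admissible pair* if:

- $T'=T\cap G'$ for a finite-index normal subgroup $G'$ of $G$;
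- $M\subset T'$ is normal in $G$, and $T'/M$ is nilpotent.

Given such a pair, let $j:T'\to U$ be the rational Malcev completion of $T'/M$, and put $\Delta=G/T'$. The group
$$\hat G=(U\rtimes G)/\{(j(t)^{-1},t):t\in T'\}$$
receives a homomorphism from $G$ and fits into an extension $1\to U\to\hat G\to\Delta\to1$. A finite-dimensional $\mathbb Q$-representation of $G/M$ in which $T'$ is unipotent extends to $\hat G$, with $U$ unipotent.

For $\mathrm{Mod}_{g,1}$, let $\tilde\Delta$ be the central extension of $\Delta$ by $\mathbb Z$ given by the pullback of $e$. For $\mathrm{Aut}(F_n)$, put $\tilde\Delta=\Delta$.

**Proposition 6.** Suppose $G\ne\mathrm{Aut}(F_3)$. Then $\tilde\Delta\to\Delta$ lifts to a homomorphism $\sigma:\tilde\Delta\to\hat G$. Let $\zeta\in U$ be the image of the generator of $\mathbb Z$, with $\zeta=1$ for $\mathrm{Aut}(F_n)$.

(i) The element $\zeta$ acts trivially in every finite-dimensional $\mathbb Q$-representation of $\hat G$ in which $U$ is unipotent. It is central in $\hat G$.

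(ii) There is $\rho:G\to\mathrm{GL}_r(\mathbb Z)$ with $\rho(T')$ unipotent and $T'\cap\ker\rho=j^{-1}(\zeta^{\mathbb Q})$.

*Proof.* Let $V$ be a finite-dimensional $\mathbb Q$-representation of $\Delta$. The finite-index subgroup $G'/T'$ of $\Delta$ is also a finite-index subgroup of $\Gamma$. We apply (F2) and (F3) to a sufficiently small normal subgroup of finite index in $\Delta$, and take $\Delta$-invariants.

For $n\ge4$ this gives $H^2(\Delta;V)=0$. The same holds for $n=2$, because $\Delta$ is then virtually free.

For $\mathrm{Mod}_{g,1}$ it gives $H^1(\Delta;V)=0$ and $e\cup{}:V^\Delta\cong H^2(\Delta;V)$. The Gysin sequence then gives
$$H^1(\tilde\Delta;V)=H^2(\tilde\Delta;V)=0.$$

In all cases the obstruction groups $H^2(\tilde\Delta;\gamma_iU/\gamma_{i+1}U)$ vanish, so $\sigma$ exists.

(i) Only $\mathrm{Mod}_{g,1}$ needs an argument. The representation has a $\hat G$-stable filtration whose quotients are representations of $\Delta$. For any two representations $V',V''$ of $\Delta$, we have $H^1(\tilde\Delta;\mathrm{Hom}(V',V''))=0$. So the filtration splits over $\tilde\Delta$, and $\zeta$ acts trivially.

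Applying this to the Lie algebra of $U$ shows that $\zeta$ centralizes $U$. It also centralizes $\sigma(\tilde\Delta)$, and so it is central in $\hat G$.

(ii) Put $\bar U=U/\zeta^{\mathbb Q}$. Using $\sigma$, we have $\hat G/\zeta^{\mathbb Q}=\bar U\rtimes\Delta$. Let $c(g)\in\bar U$ be the first coordinate of $g\in G$.

Let $P$ be the image of $T'$ in $\bar U$, and let $R$ be $\mathbb QP$ modulo a high power of its augmentation ideal. Then $\bar U$ embeds in $R^\times$, and automorphisms of $\bar U$ act compatibly on $R$ [Qu, Appendix A]. Let $\bar U$ act on $R$ by left multiplication, and let $\Delta$ act by automorphisms. The resulting action of $G$ is
$$g\cdot v=({}^gv)\,c(g),$$
where $v\mapsto{}^gv$ is induced by conjugation by $g$ on $P$. The group $T'$ acts unipotently and with the stated kernel.

It remains to find an invariant lattice. Let $I_P\subset R$ be the image of the augmentation ideal of $\mathbb ZP$. The subring
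$$R_q=\mathbb Z+\sum_{i\ge1}q^{-i}I_P^{\,i}$$
is finitely generated as an abelian group, spans $R$, and is stable under every $v\mapsto{}^gv$. For suitable $q$, it contains $c(g)$ for all $g$ in a finite symmetric generating set of $G$. Then $G$ preserves $R_q$. ∎

### Proof of Theorem 2(a)

The group $N\supset\gamma_kT$ acts trivially on the lattice $\varphi(N)$. Lemma 5 gives $T'\supset N$ acting unipotently on it. Put $M=\ker\varphi$. Since $T'/N$ is nilpotent and $T'$ acts unipotently on $N/M$, the pair $(M,T')$ is admissible.

The torsion-free group $N/M$ injects into $U$, and $\zeta=1$. So the representation in Proposition 6(ii) satisfies the hypothesis of Lemma 4. Hence $\varphi$ extends, and Theorem 1(a) removes the denominators. ∎

## 4. The Casson core is the only obstruction

Let $G=\mathrm{Mod}_{g,1}$ with $g\ge3$, and let $N=J_k$ with $k\ge2$. Morita [Mo1] constructs a crossed homomorphism $\kappa:G\to H$ vanishing on $J_2$, and a function $d:G\to\mathbb Z$ such that
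$$d(xy)=d(x)+d(y)\pm\kappa(x)\cdot x\kappa(y)\pm3\,\mathrm{sig}(\bar x,\bar y).$$
Here the dot is the intersection form, $\bar x$ is the image of $x$ in $\Gamma$, and $\mathrm{sig}$ is Meyer's cocycle. The signs depend on conventions and play no role. The restriction of $d$ to $J_2$ is a $G$-invariant homomorphism, called the core of the Casson invariant.

Equivalently, $\theta(x)=(d(x),\kappa(x),\bar x)$ is a homomorphism to the group $\mathbb Q\times(H\otimes\mathbb Q)\times\Gamma$ with multiplication
$$(t,h,\gamma)(t',h',\gamma')=\big(t+t'\pm h\cdot\gamma h'\pm3\,\mathrm{sig}(\gamma,\gamma'),\ h+\gamma h',\ \gamma\gamma'\big).$$

**Lemma 7.** Let $(M,T')$ be admissible. Suppose that $M\subset N\subset T'$, that $N/M$ is a lattice, and that $d(M)=0$. Then $\zeta\in(N/M)\otimes\mathbb Q$ and $d(\zeta)\ne0$.

*Proof.* The extension of $\rho_k$ to $U$ has kernel $(N/M)\otimes\mathbb Q$. This kernel contains $\zeta$ by Proposition 6(i).

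The map $\theta$ kills $M$ and sends $T'$ into the rational Heisenberg group. So it extends to $\hat G$, and $\theta(\zeta)=(d(\zeta),0,1)$.

Suppose $d(\zeta)=0$. Then $\theta\sigma$ descends to a homomorphism $\delta\mapsto(t(\delta),h(\delta),\bar\delta)$ on $\Delta$. Since $H^1(\Delta;H\otimes\mathbb Q)=0$, we may conjugate so that $h=0$. Then $\pm3\,\mathrm{sig}$ is the coboundary of $t$. This contradicts $e\ne0$ in $H^2(\Delta;\mathbb Q)$. ∎

### Proof of Theorem 2(b)

*The core does not extend.* Suppose $d|_N$ extends. Normalize the extension so that $B$ is a lattice on which $N$ acts trivially. Lemma 5 gives $T'\supset N$ acting unipotently on $B$, and hence on the representation $B\oplus\mathbb Z$ from Lemma 4.

Take $M=\ker(d|_N)$. By Lemma 7, $\zeta$ acts on $B\oplus\mathbb Z$ as translation by $d(\zeta)\ne0$. This contradicts Proposition 6(i).

*Existence of $a$.* Take $M=\ker\varphi\cap\ker(d|_N)$, and take $T'$ from Lemma 5 applied to $\varphi(N)$. Lemma 7 applies, so we can set
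$$a=\varphi(\zeta)/d(\zeta).$$
This element is $G$-invariant because $\zeta$ is central. The map $\varphi-d\cdot a$ kills the line spanned by $\zeta$, so it kills $N\cap\ker\rho$ for the $\rho$ of Proposition 6(ii). By Lemma 4 and Theorem 1(a), it extends without denominators.

*Uniqueness.* Suppose two distinct values of $a$ work. Take the direct sum of the two representations given by Lemma 4. Its kernel meets $N$ inside $\ker d$. Then $d|_N$ extends by Lemma 4, which we have excluded. ∎

## 5. The exception in rank three

In this section $G=\mathrm{Aut}(F_3)$, and $H$ denotes rational homology, with basis $x,y,z$.

Let $L=\bigoplus L_j$ be the free Lie algebra on $H$, and let $D_j=\mathrm{Hom}(H,L_{j+1})$ be its derivations of degree $j$. Put
$$\mathfrak d=\mathrm{Der}(L/L_{\ge5})=D_0\oplus D_1\oplus D_2\oplus D_3 .$$
Write $(x\mapsto u)$ for the derivation sending $x$ to $u$ and the other generators to 0, and similarly for $y$ and $z$.

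Let $\mathfrak m=\mathfrak m_1\oplus\mathfrak m_2\oplus\mathfrak m_3$ be the subalgebra of $\mathfrak d$ generated by $D_1$. A bar denotes the quotient by inner derivations. Put $W=\bar D_1$, which is $\mathrm{Sym}^2H^*$ as a representation of $\mathrm{SL}_3$.

We use two further known results.

**(F4)** The group $J_j/\gamma_jT$ is finite for $j\le4$ and has torsion-free rank 3 for $j=5$ [Ba]. Thus the Johnson map $(\gamma_jT/\gamma_{j+1}T)\otimes\mathbb Q\to D_j$ is injective for $j\le3$, and it has a 3-dimensional kernel $V$ for $j=4$.

**(F5)** The space $\mathfrak m_2$ is the kernel of Morita's $\mathrm{GL}(H)$-equivariant trace $\mathrm{tr}:D_2\to\mathrm{Sym}^2H$ [Pe, Sa]. To compute the trace, write $u\in L_3\subset H^{\otimes3}$ as $u_x\otimes x+u_y\otimes y+u_z\otimes z$. Then $\mathrm{tr}(x\mapsto u)$ is the image of $u_x$ in $\mathrm{Sym}^2H$, and similarly for $y$ and $z$.

**Proposition 8.** There is no $\rho:G\to\mathrm{GL}_r(\mathbb Z)$ with $\gamma_cT\subset\ker\rho\subset\sqrt{\gamma_5T}$, for any $c$.

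Suppose that $\rho$ exists. We show that two commuting Nielsen moves then impose a relation in degree four, and we check that this relation fails.

### Step 1. Passing to Lie algebras

Sending the generators of $F$ to $\exp x,\exp y,\exp z$ makes $G$ act on $L/L_{\ge5}$. Let $T'$ be given by Lemma 5 for $\rho$. In the direct sum of these two representations, let $\mathfrak g\supset\mathfrak u$ be the Lie algebras of the Zariski closures of $G$ and $T'$. Then $\mathfrak u$ is nilpotent, and $\mathfrak g/\mathfrak u=\mathfrak{sl}_3$ by (F2). Let $\mathfrak g_0$ be the image of $\mathfrak g$ in $\mathfrak d$.

The Nielsen moves $z\mapsto xz$ and $z\mapsto zy$ commute. The logarithms of their unipotent parts are commuting elements $\tilde a,\tilde b\in\mathfrak g$. Put
$$X_j=(z\mapsto\mathrm{ad}_z^jx),\qquad Y_j=(z\mapsto\mathrm{ad}_z^jy).$$
By the Baker–Campbell–Hausdorff formula, the images of $\tilde a$ and $\tilde b$ in $\mathfrak d$ are
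$$a=X_0-\tfrac12X_1+\tfrac1{12}X_2,\qquad b=Y_0+\tfrac12Y_1+\tfrac1{12}Y_2 .$$

Let $\mathfrak o$ be the Malcev Lie algebra of $T/(\mathrm{Inn}(F)\gamma_5T)$, and let $\mathfrak o_4$ be the fourth term of its lower central series. We have $\mathrm{Inn}(F)\cap J_j=\gamma_jF\subset\gamma_jT$. So (F4) shows that $\mathfrak o\to\bar{\mathfrak d}$ has kernel $\mathfrak o_4$, and that $V$ injects into $\mathfrak o_4$.

The hypothesis $\ker\rho\subset\sqrt{\gamma_5T}$ gives a $G$-equivariant surjection $\mathfrak u\to\mathfrak o$. Dividing $\mathfrak g$ by its kernel gives an extension
$$0\to\mathfrak o\to\mathfrak e\to\mathfrak{sl}_3\to0,$$
together with a map $\mathfrak e\to\bar{\mathfrak d}$ with kernel $\mathfrak o_4$.

### Step 2. A change of coordinates

Put $P=(x\mapsto[z,[z,x]])$. Let $P'$ and $P''$ be obtained from $P$ by cyclically permuting $x,y,z$. We claim that
$$\exp(\mathrm{ad}\,w)\,\mathfrak g_0=\mathfrak{sl}(H)\oplus\mathfrak m,\qquad\text{where }w=-\tfrac1{24}(P+P'+P'').\tag{2}$$

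By Malcev's conjugacy theorem, some $u\in\exp(D_1\oplus D_2\oplus D_3)$ conjugates a Levi subalgebra of $\mathfrak g_0$ to $\mathfrak{sl}(H)$. The centre of $\mathrm{SL}_3$ acts on $D_1,D_2,D_3$ by distinct characters. Hence the conjugated image of $\mathfrak u$ is graded. Its abelianization is $D_1$ by (F1), so it equals $\mathfrak m$. Thus $u\mathfrak g_0u^{-1}=\mathfrak{sl}(H)\oplus\mathfrak m$.

We may multiply $u$ on the left by elements of $\exp\mathfrak m$. So we may take $u=\exp(w_2+w_3)$, where $w_j\in D_j$ can be changed freely modulo $\mathfrak m_j$.

For $X\in\mathfrak{sl}(H)$, the element $X+[X,w_2]+[X,w_3]$ lies in $\mathfrak g_0$. The automorphism inverting all three generators normalizes $\mathfrak g_0$ and acts on $D_j$ by $(-1)^j$. Therefore $[X,w_3]\in\mathfrak g_0\cap D_3=\mathfrak m_3$. So $\exp w_3$ normalizes $\mathfrak{sl}(H)\oplus\mathfrak m$, and we may take $w_3=0$.

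The degree two part of $uau^{-1}$ is $\frac1{12}X_2+[w_2,X_0]$, and it lies in $\mathfrak m_2$. Since $\mathrm{tr}X_2=-xz$, taking the trace gives
$$-\tfrac1{12}xz-x\,\partial_z(\mathrm{tr}\,w_2)=0 .$$
The other Nielsen moves give the same equation with the variables permuted. So $\mathrm{tr}\,w_2=-\frac1{24}(x^2+y^2+z^2)=\mathrm{tr}\,w$. Now (F5) proves (2).

### Step 3. The forced relation

Let $\iota:\mathfrak e\to\mathfrak{sl}(H)\oplus\bar{\mathfrak m}$ be the map of Step 1 followed by $\exp(\mathrm{ad}\,w)$. Choose a Levi subalgebra of $\mathfrak e$ that $\iota$ maps onto $\mathfrak{sl}(H)$, and identify the two.

An equivariant section $W\to\mathfrak o$ gives a surjection $\pi:\mathrm{Lie}(W)\to\mathfrak o$ from the free Lie algebra. Comparing central characters shows that $\iota\pi$ is the natural graded map to $\bar{\mathfrak m}$.

For $j=1,2,3$, choose any $a_j,b_j\in\mathrm{Lie}_j(W)$ representing the degree $j$ parts of $a+[w,a]$ and $b+[w,b]$ modulo inner derivations. Then, in $\mathfrak e$,
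$$\tilde a=X_0+\pi(a_1+a_2+a_3)+a_4,\qquad\tilde b=Y_0+\pi(b_1+b_2+b_3)+b_4,$$
with $a_4,b_4\in\mathfrak o_4$.

Expand $[\tilde a,\tilde b]=0$. The degree one term already vanishes in $W$. The terms of degree two and three have central characters different from that of degree four. Therefore
$$\pi(r)+X_0b_4-Y_0a_4=0,\qquad r=[a_1,b_3]+[a_2,b_2]+[a_3,b_1].\tag{3}$$

The subrepresentation $V\subset\mathfrak o_4$ has dimension 3 and the central character of $H$, so $V\cong H$. Choose an equivariant projection $\mathfrak o_4\to H$. The subspaces $X_0H$ and $Y_0H$ have zero $z$-coordinate. So by (3), some nonzero equivariant map $\mathrm{Lie}_4(W)\to H$ sends $r$ to a vector with zero $z$-coordinate.

Such a map is unique up to a scalar. Indeed, in terms of Schur functors of $H^*$,
$$W=S_{(2)},\qquad H=S_{(3,3,2)},$$
$$\mathrm{Lie}_3(W)=(W\otimes\Lambda^2W)/\Lambda^3W=S_{(5,1)}\oplus S_{(4,2)}\oplus S_{(3,2,1)}.$$
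By Pieri's rule, $H$ occurs exactly once in $W\otimes\mathrm{Lie}_3(W)$, and this space surjects onto $\mathrm{Lie}_4(W)$. We conclude:

$(\ast)$ *For every $\mathrm{SL}_3$-equivariant map $\Psi:\mathrm{Lie}_4(W)\to H$, the $z$-coordinate of $\Psi(r)$ is zero.*

### Step 4. Computing $r$

Grade everything by weights in $x,y,z$, and choose the representatives $a_j,b_j$ weight by weight. Only the part of $r$ of weight $(1,1,2)$ affects $(\ast)$. The components of $a$ and $b$ have weights $(1,0,*)$ and $(0,1,*)$. The elements $P'$ and $P''$ have weights $(2,0,0)$ and $(0,2,0)$, so they do not contribute. We may therefore compute with $w=-P/24$.

Write $(x_1,x_2,x_3)=(x,y,z)$. Identify $D_1$ with $H^*\otimes H^*$ by sending $(x_i\mapsto[x_j,x_k])$ to the matrix unit $E_{il}$, where $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. Inner derivations become skew matrices, so symmetrization identifies $W$ with the symmetric matrices. Put
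$$s=\tfrac12(E_{12}+E_{21}),\quad\alpha=\tfrac12(E_{23}+E_{32}),\quad\beta=\tfrac12(E_{13}+E_{31}),\quad p=E_{11},\quad q=E_{22}.$$
In $W$ we have $X_1=\alpha$ and $Y_1=-\beta$.

For a Lie word $v$ in $x$ and $z$, let $K_v=(y\mapsto[v,y])$. Then $K_{[v,v']}=-[K_v,K_{v'}]$, and in $W$ we have $K_x=\alpha$ and $K_z=-s$. Evaluating on the generators gives
$$2X_2-[P,X_0]=K_{[z,x]}-\mathrm{ad}_{[z,x]},\qquad[P,X_1]=K_{[z,[z,x]]}-\mathrm{ad}_{[z,[z,x]]}.$$
Hence we may take
$$a_1=-\tfrac12\alpha,\qquad a_2=\tfrac1{24}[s,\alpha],\qquad a_3=\tfrac1{48}[s,[s,\alpha]].$$

For $b$, put $Q=(y\mapsto[z,[z,y]])$. The same calculation with $x$ and $y$ exchanged gives, modulo inner derivations,
$$2Y_2-[Q,Y_0]=[s,\beta],\qquad[Q,Y_1]=-[s,[s,\beta]].$$
Also $P-Q=[p,q]$, $[Y_0,p]=0$ and $[Y_0,q]=-2\alpha$. Hence we may take
$$b_1=-\tfrac12\beta,\qquad b_2=\tfrac1{24}\big([s,\beta]-2[p,\alpha]\big),\qquad b_3=\tfrac1{48}\big([s,[s,\beta]]+[[p,q],\beta]\big).$$

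Write $\langle v_1v_2v_3v_4\rangle=[v_1,[v_2,[v_3,v_4]]]$. The part $r'$ of $r$ of weight $(1,1,2)$ is then given by
$$576\,r'=-7\langle\alpha ss\beta\rangle+6\langle\alpha\beta pq\rangle+6\langle\beta ss\alpha\rangle+\langle s\alpha s\beta\rangle-2\langle s\alpha p\alpha\rangle+2\langle\alpha sp\alpha\rangle.\tag{4}$$

### Step 5. The relation fails

Define an $\mathrm{SL}_3$-equivariant symmetric product $W\times W\to\mathrm{Sym}^2H$ by
$$(v\times v')_{il}=\sum_{j,k,m,n}\epsilon_{ijk}\,\epsilon_{lmn}\,v_{jm}v'_{kn}.$$
The matrix product $v_1(v_2\times v_3)v_4$ lies in $H^*\otimes H^*$, and its skew part lies in $\Lambda^2H^*\cong H$. This defines an equivariant map $W^{\otimes4}\to H$. Restrict it to $\mathrm{Lie}_4(W)$, and let $\psi$ be the $z$-coordinate. Expanding the brackets gives
$$\psi\langle v_1v_2v_3v_4\rangle=C_{12}-C_{21},\qquad C=v_1\big((v_2\times v_3)v_4-(v_2\times v_4)v_3\big).$$

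The products we need are
$$s\times s=-\tfrac12E_{33},\quad s\times\alpha=\tfrac12\beta,\quad s\times\beta=\tfrac12\alpha,\quad\alpha\times\beta=\tfrac12s,$$
$$\alpha\times\alpha=-\tfrac12p,\quad p\times\alpha=-\alpha,\quad q\times\beta=-\beta,\quad p\times\beta=p\times s=0.$$
They give the following values.

| word | $16\,C$ | $16\,\psi$ | coefficient in (4) |
|---|---|---|---|
| $\alpha ss\beta$ | $-3E_{21}$ | $3$ | $-7$ |
| $\alpha\beta pq$ | $4E_{21}$ | $-4$ | $6$ |
| $\beta ss\alpha$ | $-3E_{12}$ | $-3$ | $6$ |
| $s\alpha s\beta$ | $-E_{12}$ | $-1$ | $1$ |
| $s\alpha p\alpha$ | $4E_{21}-2E_{12}$ | $-6$ | $-2$ |
| $\alpha sp\alpha$ | $-2E_{21}$ | $2$ | $2$ |

Therefore
$$16\cdot576\,\psi(r)=-21-24-18-1+12+4=-48\ne0 .$$
This contradicts $(\ast)$ and proves Proposition 8. ∎

### Proof of Theorem 2(c)

By (F4), $J_3=\sqrt{\gamma_3T}$. So $J_3/\sqrt{\gamma_5T}$ is abelian, finitely generated and torsion-free.

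Suppose the natural map from $J_k$ extends. The same crossed homomorphism extends its restriction to every deeper term, so we may assume $k\ge5$. Take the direct sum of $\rho_k$ and the representation given by Lemma 4. Its kernel is $J_k\cap\sqrt{\gamma_5T}$, which contains $\gamma_kT$. This contradicts Proposition 8. ∎

### Proof of Corollary 3

(i) For $n$ large compared with $k$, the group $J_k$ is finitely generated [CEP]. So Theorem 2(a) applies.

(ii) For $n\ne3$, apply Proposition 6(ii) to the pair $(\sqrt{\gamma_cT},T)$, and add the representation $H$. For $n=3$ and $c\le4$, we have $\sqrt{\gamma_cT}=J_c$ by (F4), so $\rho_c$ gives the embedding. For $n=3$ and $c\ge5$, use Proposition 8. ∎
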